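\documentclass{amsart}
\usepackage{amssymb,amscd}

\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\tF{\widetilde{\mathcal F}}
\def\red{\mathrm{red}}
\def\Spec{\operatorname{Spec}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Nil-invariance, regular blow-ups and $cdh$ descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
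The descent criteria of Haesemeyer and of
Corti\~nas--Haesemeyer--Walker--Weibel assume the Mayer-Vietoris property
for finite abstract blow-ups. We show that, over a noetherian ring and for
theories with a projective line formula, invariance under nilpotent
thickenings is enough, and that it yields descent for all abstract
blow-ups, toric or not. In particular, a localizing invariant satisfies
$cdh$ descent on noetherian schemes if and only if it is nil-invariant on
them. Examples show that neither the noetherian hypothesis nor the
projective line formula can be omitted.
\end{abstract}

\keywords{$cdh$ descent, nil-invariance, blow-ups, toric varieties,
algebraic $K$-theory}

\maketitle

\section*{}

Corti\~nas, Haesemeyer, Walker and Weibel proved in \cite[Thm.\,0.1]{CHWW}
that, over a regular noetherian ring containing an infinite field, the
Mayer-Vietoris property for subdivisions of fans follows from the same
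property for three kinds of squares: Zariski covers, finite abstract
blow-ups, and regular blow-ups. Our aim is to remove the second of these
hypotheses, keeping only its most degenerate case, which is invariance
under nilpotent thickenings.

Given a presheaf $\cF$, write $\tF(X)$ for the cofiber of
$\cF(X)\to\cF(\bP^1_X)$. We say that $\cF$ has a \emph{projective line
formula} if the presheaves $\tF$ and $\cF$ are equivalent. The following
result is Theorem \ref{MainThm} below.

\begin{thm}\label{IntroThm}
Let $k$ be a commutative ring and $\cF$ a presheaf of spectra on separated
$k$-schemes of finite presentation. Suppose that $\cF$ is invariant under
nilpotent thickenings, and has the Mayer-Vietoris property for Zariski
covers and for blow-ups along regular sequences of length two.
\begin{enumerate}
\item[(a)] If $k$ is noetherian, then $\tF$ has the Mayer-Vietoris property
for every abstract blow-up square. Hence so does $\cF$ if it has a
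projective line formula.
\item[(b)] For arbitrary $k$, if $\cF$ has the Mayer-Vietoris property for
closed covers, then it has it for every abstract blow-up square.
\end{enumerate}
\end{thm}

The main point is (a), in which no form of excision or of gluing along
closed subschemes is assumed. For Zariski sheaves with a projective line
formula it is a characterization, because the two remaining hypotheses are
special cases of the conclusion. Part (b) is the last step in the proof of
(a), and it contains \cite[Thm.\,0.1]{CHWW}. One might hope that (a) holds
for $\cF$ itself, with no projective line formula. We show that this is
false over every noetherian ring of positive dimension. We do not settle it
over a field.

The application in \cite{CHWW} is to the fiber of the cyclotomic trace.
There the hypothesis on finite abstract blow-ups rests on the birelative
theorem of Geisser and Hesselholt \cite{GH}, the counterpart of Corti\~nas'
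rational theorem \cite{Co}. Theorem \ref{IntroThm} shows that, for
noetherian schemes, this hypothesis is a formal consequence of
nil-invariance and of Thomason's calculations. More generally, a localizing
invariant satisfies $cdh$ descent on noetherian schemes as soon as it is
nil-invariant on commutative noetherian rings (Corollary
\ref{cor:localizing}).

Our main tool is the subscheme $fT_1=gT_0$ of $\bP^1_X$, which is the
blow-up of $X$ along $(f,g)$ when this sequence is regular. If $g$ is a new
variable, this subscheme is flat over $X$, whatever $f$ may be. It can
therefore be used to build new presheaves to which the hypotheses apply
again. Comparing the presheaves built from $f$ and from $f^2$ converts
nil-invariance into the Mayer-Vietoris property for two crossing lines, at
the cost of passing from $\cF$ to $\tF$. No resolution of singularities is
involved.

Section \ref{sec:adm} fixes terminology. The two basic calculations are in
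Section \ref{sec:pencils}, and in Section \ref{sec:closed} they are used to
prove that $\tF$ has the Mayer-Vietoris property for closed covers. Section
\ref{sec:abs} passes from closed covers to abstract blow-ups. The main
theorem and its applications are in Section \ref{sec:main}, and the
counterexamples are in Section \ref{sec:ex}.

Criteria of this kind go back to Haesemeyer \cite{Ha}; the version in
\cite[Thm.\,3.12]{CHSW} is over a field of characteristic zero and assumes
excision. Morrow extended it to quasi-excellent $\Q$-schemes in
\cite[Prop.\,3.6]{Mo}. (Excision is not listed in the statement of that
proposition. We read it as tacit; the presheaves treated there satisfy it.)
The toric theorem was extended in \cite[Thms.\,3.5, 3.6]{CHWW2} to flat
algebras over finite-dimensional regular rings with infinite residue
fields. Homotopy $K$-theory satisfies $cdh$ descent by a theorem of
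Cisinski \cite{Ci}. The closest results to ours are two criteria based on
the derived blow-ups of Kerz, Strunk and Tamme \cite{KST}. Land and Tamme
\cite[Thm.\,E]{LT} prove $cdh$ descent for localizing invariants $E$ which
are \emph{truncating}, meaning that $E(A)\simeq E(\pi_0A)$ for all
connective associative ring spectra $A$; this condition implies
nil-invariance. Khan \cite[Thm.\,E]{Kh} treats general presheaves, assuming
descent for closed squares and for all quasi-smooth derived blow-ups.
Neither result needs a noetherian hypothesis. The subschemes $fT_1=gT_0$
are the classical truncations of derived blow-ups, and the use of
Raynaud--Gruson's theorem in Section \ref{sec:abs} follows these papers.
Trading a zero locus for a hypersurface is the idea behind the Cayley trick
and Kn\"orrer periodicity; see \cite{Or}.

\section{Admissible presheaves}\label{sec:adm}

Let $k$ be a commutative ring and $Sch/k$ the category of separated
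$k$-schemes of finite presentation. Unless otherwise stated, all schemes and
subschemes belong to $Sch/k$. For such a scheme $B$, we write $Sch/B$ for
the category of objects over $B$. The zero scheme of functions $f,g,\dots$
is written $V(f,g,\dots)$. A pair of functions $(f,g)$ on $X$ is a
\emph{regular sequence} if $f$ is a nonzerodivisor on $\cO_X$ and $g$ is a
nonzerodivisor on $\cO_X/f$.

Presheaves take values in a stable $\infty$-category $\cD$, such as
spectra, and are required to vanish on the empty scheme. Given $Y\to X$, we
write $\cF(Y/X)$ for the cofiber of $\cF(X)\to\cF(Y)$. Thus
$\tF(X)=\cF(\bP^1_X/X)$. A presheaf has the \emph{Mayer-Vietoris property}
for a cartesian square
\begin{equation}\label{sq}
\begin{CD}
D @>>> Y\\
@VVV @VV{p}V\\
C @>{e}>> X
\end{CD}
\end{equation}
if it sends it to a square whose total fiber is zero. We will often use that
the total fiber (or cofiber) of a cube can be computed by iterating in any
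order.

The square \eqref{sq} is an \emph{abstract blow-up} if $e$ is a closed
immersion and $p$ is proper and an isomorphism over $X\setminus C$. It is a
\emph{closed cover} if $e$ and $p$ are closed immersions whose images cover
the set $X$. A \emph{nilpotent thickening} is a surjective closed
immersion.

\begin{defn}\label{def:adm}
A presheaf on $Sch/k$, or on $Sch/B$, is \emph{admissible} if
\begin{enumerate}
\item[(Z)] it has the Mayer-Vietoris property for covers by two open
subschemes;
\item[(N)] it sends nilpotent thickenings to equivalences;
\item[(R)] it has the Mayer-Vietoris property for the blow-up of $X$ along
$V(f,g)$, for every $X$ and every regular sequence $(f,g)$ on $X$.
\end{enumerate}
\end{defn}

If a presheaf satisfies (Z) and vanishes on the affine open subschemes of
$X$, then it vanishes on $X$, by induction on the size of an affine cover.

\begin{lem}\label{lem:finite}
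The Mayer-Vietoris property for finite abstract blow-ups implies {\rm(N)}
and the Mayer-Vietoris property for closed covers.
\end{lem}

\begin{proof}
For (N), take $Y=\emptyset$. Given a closed cover defined by ideals $I$ and
$J$, (N) allows us to replace $X$ by $V(IJ)$. The square is then a finite
abstract blow-up.
\end{proof}

\begin{lem}\label{lem:flat}
The cofiber of a map of admissible presheaves is admissible. If $\cF$ is
admissible and $P\to B$ is flat, then $T\mapsto\cF(T\times_BP)$ is
admissible on $Sch/B$. In particular, $\tF$ is admissible.
\end{lem}

\begin{proof}
Cofibers commute with total fibers. Flat base change preserves open covers,
nilpotent thickenings, regular sequences and blow-ups.
\end{proof}

\section{Pencils and blow-ups}\label{sec:pencils}

\begin{construction}\label{con:pencil}
For arbitrary functions $f,g$ on $X$, let $H_X(f,g)\subset\bP^1_X$ be the
subscheme $fT_1=gT_0$. With $Z=V(f,g)$, we have a cartesian square
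\begin{equation}\label{sq:pencil}
\begin{CD}
\bP^1_Z @>>> H_X(f,g)\\
@VVV @VVV\\
Z @>>> X.
\end{CD}
\end{equation}
Set $\Lambda_\cF(X;f,g)=\cF(H_X(f,g)/X)$. Restriction to $Z$ is a map
\[
\rho:\Lambda_\cF(X;f,g)\longrightarrow\Lambda_\cF(Z;0,0)=\tF(Z),
\]
and we write $\Phi_\cF(X;f,g)$ for its fiber. It vanishes exactly when
$\cF$ has the Mayer-Vietoris property for \eqref{sq:pencil}.

The square \eqref{sq:pencil} commutes with every base change $T\to X$.
Hence the presheaf $T\mapsto\Phi_\cF(T;f,g)$ on $Sch/X$ satisfies (Z), (N),
or the Mayer-Vietoris property for closed covers, whenever $\cF$ does. An
invertible linear substitution in $f,g$ does not change the square, up to
isomorphism.
\end{construction}

\begin{lem}\label{lem:charts}
{\rm(i)} If $(f,g)$ is regular, then $H_X(f,g)$ is the blow-up of $X$ along
$V(f,g)$, and nonzerodivisors on $X$ remain nonzerodivisors on $H_X(f,g)$.

{\rm(ii)} Let $h$ be any function on $X$ and $t$ the coordinate on $\A^1$.
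Then $H_{X\times\A^1}(h,t)$ is flat over $X$.
\end{lem}

\begin{proof}
We may assume $X=\Spec R$. In (i), the two standard charts have coordinate
rings $R[\tau]/(f\tau-g)$ and $R[\sigma]/(g\sigma-f)$. Over a polynomial
ring on $R$, every linear relation between $f$ and $g$ is a multiple of the
Koszul relation. It follows that $f$ is a nonzerodivisor in the first ring
and $g$ in the second. So these are the subrings $R[g/f]\subset R[1/f]$ and
$R[f/g]\subset R[1/g]$, which proves both assertions.

In (ii) the two rings are $R[\tau]$ and $R[t,\sigma]/(t\sigma-h)$. The
latter is free over $R$ on the elements $1$, $t^i$, $\sigma^i$ $(i\ge1)$.
\end{proof}

Thus (R) says that $\rho$ is an equivalence for regular sequences. For the
rest of this section $\cF$ is admissible. We begin with the sequence
$(0,t)$ on the affine line, for which $H$ is a union of two crossing lines.

\begin{prop}\label{prop:node}
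For every $B$ we have $\Phi_{\tF}(B\times\A^1;0,t)=0$.
\end{prop}

\begin{proof}
We work with schemes $T$ over $\Spec k[x]$. For $n=1,2$ set
\[
\cG_n(T)=\Lambda_\cF(T\times\A^1;x^n,t).
\]
These presheaves are admissible, by Lemmas \ref{lem:flat} and
\ref{lem:charts}(ii). Consider the endomorphism $t\mapsto xt$ of
$T\times\A^1$. Together with the identity of $\bP^1$, it carries
$H(x,t)$ into $H(x^2,t)$, because $xT_1=tT_0$ implies $x^2T_1=(xt)T_0$.
We obtain a map of presheaves $\mu:\cG_2\to\cG_1$. Its cofiber $\cG$ is
admissible.

Suppose that $x$ is a nonzerodivisor on $T$. Then $(x,t)$ and $(x^2,t)$ are
regular, so (R) identifies $\mu$ at $T$ with the restriction map
$\tF(V(x^2))\to\tF(V(x))$, the zero schemes being taken in $T$. This is an
equivalence by (N). Therefore $\cG(T)=0$.

In particular $\cG$ vanishes on $B\times\A^2$, with coordinates $x,w$ on
$\A^2$, and on its blow-up along $V(x,w)$. The center is $B$, with $x=0$.
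Property (R) for $\cG$ now gives $\widetilde\cG(B)=0$. In other words,
$\widetilde\mu:\widetilde\cG_2(B)\to\widetilde\cG_1(B)$ is an equivalence.

Since $x=0$ on $B$, the source and target of $\widetilde\mu$ are both
$\Lambda_{\tF}(B\times\A^1;0,t)$, and $\widetilde\mu$ is induced by
$t\mapsto0$. Hence it is the composite
\[
\Lambda_{\tF}(B\times\A^1;0,t)\xrightarrow{\ \rho\ }\tF(\bP^1_B/B)
\xrightarrow{\ q^*\ }\Lambda_{\tF}(B\times\A^1;0,t),
\]
where $q$ denotes the projections $H(0,t)\to\bP^1_B$ and
$B\times\A^1\to B$. So $q^*\rho$ is an equivalence. As $\rho q^*$ is the
identity, $\rho$ is an equivalence.
\end{proof}

\begin{prop}\label{prop:exchange}
Let $f,g$ be functions on $X$, with $f$ a nonzerodivisor, and let $w$ be
the coordinate on $\A^1$. Then
\[
\Phi_{\tF}(X;f,g)\simeq\Phi_{\tF}(V(f)\times\A^1;g,w).
\]
\end{prop}

\begin{proof}
Let $B=X\times\A^2$, with coordinates $t,w$, and consider the sequences
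\[
s_1=(f,t),\qquad s_2=(g-t,w).
\]
Write $H_i=H_B(s_i)$, $Z_i=V(s_i)$ and $Z=Z_1\cap Z_2$. Then
$Z_1=V(f)\times\A^1$, on which $s_2$ restricts to $(g,w)$, and
$Z_2\cong X$, on which $s_1$ restricts to $(f,g)$.

The sequence $s_1$ is regular on $B$ and on $H_2$. Indeed, it is regular on
$X\times\A^1_t$, and both $B$ and $H_2$ are flat over this scheme, by Lemma
\ref{lem:charts}(ii). The sequence $s_2$ is regular on $B$ and on $H_1$.
Indeed, $g-t$ is a nonzerodivisor on $X\times\A^1_t$, hence on its blow-up
along $(f,t)$, and $B$ and $H_1$ are obtained from these two schemes by
adjoining the variable $w$.

For $T$ over $B$, let $L(T)$ be the total cofiber of the square
\[
\begin{CD}
\cF(T) @>>> \cF(T\times_BH_1)\\
@VVV @VVV\\
\cF(T\times_BH_2) @>>> \cF(T\times_BH_1\times_BH_2).
\end{CD}
\]
If $\{i,j\}=\{1,2\}$, then $L(T)$ is the cofiber of
$\Lambda_\cF(T;s_i)\to\Lambda_\cF(T\times_BH_j;s_i)$. Since $s_i$ is
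regular on $B$ and on $H_j$, (R) shows that $L(B)\to L(Z_i)$ is an
equivalence. Consequently the fibers of $L(Z_1)\to L(Z)$ and of
$L(Z_2)\to L(Z)$ are both equivalent to the fiber of $L(B)\to L(Z)$.

On schemes $T$ over $Z_i$ we have $T\times_BH_i=\bP^1_T$, so that
$L(T)=\Lambda_{\tF}(T;s_j)$, naturally in $T$. The fiber of
$L(Z_i)\to L(Z)$ is therefore $\Phi_{\tF}(Z_i;s_j)$. We conclude that
$\Phi_{\tF}(Z_2;s_1)\simeq\Phi_{\tF}(Z_1;s_2)$.
\end{proof}

\begin{cor}\label{cor:nilpotent}
If $f$ is a nonzerodivisor on $X$ and $g$ is nilpotent on $V(f)$, then
$\Phi_{\tF}(X;f,g)=0$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:exchange} and (N), this object is equivalent to
$\Phi_{\tF}(V(f,g)\times\A^1;0,w)$. Apply Proposition \ref{prop:node}.
\end{proof}

\section{Closed covers}\label{sec:closed}

Throughout this section, $\cF$ is an admissible presheaf on $Sch/k$.

\begin{prop}\label{prop:principal}
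Let $a,b$ be functions on $X$ such that $ab=0$ and $a+b$ is a
nonzerodivisor. Then $\tF$ has the Mayer-Vietoris property for the closed
cover $X=V(a)\cup V(b)$.
\end{prop}

\begin{proof}
Set $Z=V(a,b)$. For $T$ over $X$, let $\cG(T)$ be the fiber of
$\tF(T)\to\tF(T\times_XZ)$. The presheaf $\cG$ satisfies (Z) and (N), and
the assertion is that
\[
\alpha:\cG(X)\to\cG(V(b))\oplus\cG(V(a))
\]
is an equivalence.

As $b^2=b(a+b)$, Corollary \ref{cor:nilpotent} gives
$\Phi_{\tF}(X;a,b)\simeq\Phi_{\tF}(X;a+b,b)=0$. This means that
$\cG(X)\to\cG(H)$ is an equivalence, where $H=H_X(a,b)$.

The scheme $H$ is covered by the charts $U_0=\{b=a\tau\}$ and
$U_1=\{a=b\sigma\}$. We have $b^2=0$ on $U_0$ and $a^2=0$ on $U_1$. On
$U_0\cap U_1$ both functions are nilpotent, so $\cG(U_0\cap U_1)=0$ by (N).
Let $U_0'\subset U_0$ be defined by $b=0$, and $U_1'\subset U_1$ by $a=0$.
By (Z) and (N), restriction is an equivalence
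$\cG(H)\simeq\cG(U'_0)\oplus\cG(U'_1)$. It follows that the composite
\[
\cG(X)\xrightarrow{\ \alpha\ }\cG(V(b))\oplus\cG(V(a))
\xrightarrow{\ \beta\ }\cG(U_0')\oplus\cG(U_1')
\]
is an equivalence, where $\beta$ is induced by the projections
$U_0'\to V(b)$ and $U_1'\to V(a)$. In particular $\beta$ has a right
inverse. It also has a left inverse, because the projections have the
sections $\tau=0$ and $\sigma=0$. Hence $\beta$ is an equivalence, and so
is $\alpha$.
\end{proof}

\begin{thm}\label{thm:closed}
If $k$ is noetherian, then $\tF$ has the Mayer-Vietoris property for all
closed covers.
\end{thm}

\begin{proof}
Given a closed cover $X=A\cup B$ and $T\to X$, let $\Delta_{A,B}(T)$ be the
total fiber of $\tF$ on the pullback of the cover to $T$. This presheaf
satisfies (Z) and (N). To show that $\Delta_{A,B}(X)=0$ we may therefore
assume that $X=\Spec R$ is affine and reduced. By noetherian induction, we
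may also assume that the theorem holds for all closed covers of all closed
subschemes of $X$ other than $X$ itself.

There is nothing to prove if $A=X$ or $B=X$. Otherwise $R$ has minimal
primes $\mathfrak p_1,\dots,\mathfrak p_r$ with $r\ge2$. By prime avoidance
we can choose
\[
a\in(\mathfrak p_2\cap\dots\cap\mathfrak p_r)\setminus\mathfrak p_1,\qquad
b\in\mathfrak p_1\setminus(\mathfrak p_2\cup\dots\cup\mathfrak p_r).
\]
Then $ab$ lies in every minimal prime and $a+b$ lies in none. As $R$ is
reduced, $ab=0$ and $a+b$ is a nonzerodivisor. Set $A'=V(a)$ and $B'=V(b)$;
both differ from $X$.

Apply $\tF$ to the four-dimensional cube formed by the intersections of
$A$, $B$, $A'$ and $B'$ in $X$. By the inductive hypothesis, $\Delta_{A,B}$
vanishes on $A'$, $B'$ and $A'\cap B'$, so the total fiber of the cube is
$\Delta_{A,B}(X)$. By symmetry it is also $\Delta_{A',B'}(X)$, which is
zero by Proposition \ref{prop:principal}.
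\end{proof}

\section{Abstract blow-ups}\label{sec:abs}

In this section $k$ is arbitrary, and $\cF$ is an admissible presheaf with
the Mayer-Vietoris property for closed covers.

\begin{prop}\label{prop:double}
We have $\Phi_\cF(X;f,g)=0$ for all $X$, $f$ and $g$.
\end{prop}

\begin{proof}
We may assume $X=\Spec R$. Let $R_i=R[u_i,v_i]$ for $i=1,2$, and set
\[
R'=R[u_1,v_1,u_2,v_2]/(u_1,v_1)(u_2,v_2),\quad
f'=f+u_1+u_2,\quad g'=g+v_1+v_2.
\]
Then $X'=\Spec R'$ has a closed cover by the two schemes $\Spec R_i$, whose
intersection is $X$. The sequence $(f',g')$ is regular on each $R_i$ and
restricts to $(f,g)$ on $R$. By (R) and the Mayer-Vietoris property for
this cover,
\[
\Phi_\cF(X';f',g')\simeq\Phi_\cF(X;f,g)[-1].
\]
The exact sequence $0\to R'\to R_1\times R_2\to R\to0$ shows that $f'$ is a
nonzerodivisor on $R'$. If $f$ is a nonzerodivisor on $R$, the snake lemma
shows moreover that $R'/f'$ injects into $R_1/f'\times R_2/f'$, so that
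$(f',g')$ is regular. Performing the construction twice thus produces a
regular sequence in all cases, and (R) finishes the proof.
\end{proof}

We will use the following theorem of Raynaud and Gruson
(\cite[I, 5.7.12]{RG}, \cite[Tag 081T]{St}). Let $X$ be quasi-compact and
quasi-separated, and let $Y\to X$ be a proper map which is an isomorphism
over a quasi-compact open $U$. Then there is an ideal $I\subset\cO_X$ of
finite type, with $V(I)\cap U=\emptyset$, such that the blow-up of $X$
along $I$ maps to $Y$ over $X$.

\begin{thm}\label{thm:abs}
The presheaf $\cF$ has the Mayer-Vietoris property for every abstract
blow-up square.
\end{thm}

\begin{proof}
Fix an abstract blow-up square \eqref{sq}; we may assume that $X$ is
affine. For $T\to X$, let $\Delta(T)$ be the total fiber of $\cF$ on the
pullback square $(D_T,Y_T,C_T,T)$. Open covers, closed covers and the
squares \eqref{sq:pencil} are stable under base change. By Proposition
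\ref{prop:double}, $\Delta$ has the Mayer-Vietoris property for all of
them. Call $T$ \emph{negligible} if $\Delta(T')=0$ for every $T'\to T$. We
have the following three facts.
\begin{enumerate}
\item If $T$ is covered by two negligible open subschemes, or by two
negligible closed subschemes, then $T$ is negligible.
\item If $H_T(f,g)$ is negligible, then so is $T$. This is because the
other two corners of \eqref{sq:pencil} also map to $H_T(f,g)$ over $T$.
\item If $T\to X$ factors through $C$ or through $Y$, then $T$ is
negligible.
\end{enumerate}
In the first case of (3) we have $C_T=T$ and $D_T=Y_T$. In the second,
$p:Y_T\to T$ has a section $s$, and $s(T)$ and $D_T$ form a closed cover of
$Y_T$ with intersection $s(C_T)$. Hence
$s^*:\cF(D_T/Y_T)\to\cF(C_T/T)$ is an equivalence, and so is its right
inverse $p^*$. In both cases $\Delta(T)=0$, and the same applies to every
$T'\to T$.

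Choose $I$ as in the theorem of Raynaud and Gruson, with $U=X\setminus C$.
We show by induction on $n\ge1$ that an affine $X$-scheme $T=\Spec R$ is
negligible if $IR$ is generated by $n$ elements. The case $T=X$ proves the
theorem.

Suppose that $IR=(h)$, and let $J\subset R$ be the ideal of elements killed
by a power of $h$. As $h$ is a nonzerodivisor on $R/J$, the map
$\Spec R/J\to X$ factors through the blow-up along $I$, and hence through
$Y$. The ideal $J$ need not be finitely generated. But $Y$ is of finite
presentation over $X$, so $V(J_0)\to X$ already factors through $Y$ for
some finitely generated ideal $J_0\subset J$. The subscheme $V(J_0)$
contains the locus $h\ne0$, and $C_T$ contains the set $V(h)$. They
therefore form a closed cover of $T$, which is negligible by (1) and (3).

If $IR=(f_1,\dots,f_n)$ with $n\ge2$, then $I$ is generated by $n-1$
elements on each of the two charts of $H_T(f_1,f_2)$. These charts are
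negligible by induction, so $T$ is negligible by (1) and (2).
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{thm}\label{MainThm}
Let $\cF$ be an admissible presheaf on $Sch/k$, with values in any stable
$\infty$-category.
\begin{enumerate}
\item[(a)] If $k$ is noetherian, then $\tF$ has the Mayer-Vietoris property
for all abstract blow-up squares, and so does $\cF$ if it has a projective
line formula.
\item[(b)] For any $k$, $\cF$ has the Mayer-Vietoris property for all
abstract blow-up squares if and only if it has it for closed covers.
\end{enumerate}
\end{thm}

\begin{proof}
Part (b) is Theorem \ref{thm:abs} together with Lemma \ref{lem:finite}. If
$k$ is noetherian, then (b) applies to $\tF$ by Lemma \ref{lem:flat} and
Theorem \ref{thm:closed}. This gives (a).
\end{proof}

Part (a) also covers theories graded by a weight, that is, admissible
presheaves $\cF_j$ such that $\cF_j$ is a shift of $\tF_{j+1}$.

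We now return to the setting of \cite{CHWW}, whose terminology for monoid
schemes we use. The following corollary implies Theorems 0.1 and 14.3 of
that paper, by Lemma \ref{lem:finite}. Its condition (1) allows every ring
which is noetherian, contains a field, or is torsionfree.

\begin{cor}\label{cor:toric}
Let $\cF$ be an admissible presheaf of spectra on $Sch/k$. Assume that
either
\begin{enumerate}
\item $k$ is flat over a noetherian ring and $\cF$ has a projective line
formula, or
\item $\cF$ has the Mayer-Vietoris property for closed covers.
\end{enumerate}
Then $X\mapsto\cF(X_k)$ has the Mayer-Vietoris property for all abstract
blow-up squares of separated monoid schemes of finite type, including those
given by subdividing a fan. In particular it satisfies $cdh$ descent on
$\mathcal M_{\mathrm{pctf}}$.
\end{cor}

\begin{proof}
Realization preserves pullbacks, open and closed immersions and
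separatedness \cite[\S5]{CHWW}. For a local ring $R$, the $R$-points of
$X_\Z$ are the points of $X$ with values in the multiplicative monoid of
$R$ \cite[Thm.\,5.2]{CHWW}. This monoid is a valuation monoid if $R$ is a
valuation ring. By the valuative criterion, the $\Z$-realization of a
proper map is therefore proper. So the square in question is the base
change of an abstract blow-up square in $Sch/\Z$.

In case (2), apply Theorem \ref{MainThm}(b). In case (1), let $k$ be flat
over the noetherian ring $k_0$. Then $T\mapsto\cF(T\otimes_{k_0}k)$ is
admissible on $Sch/k_0$ and has a projective line formula, so Theorem
\ref{MainThm}(a) applies. The last assertion follows from
\cite[Prop.\,12.10]{CHWW}.
\end{proof}

If (N) is dropped as well, the theorem says that nilpotent thickenings
account for the whole failure of descent.

\begin{cor}\label{cor:thick}
Let $k$ be noetherian and let $\cF$ satisfy {\rm(Z)} and {\rm(R)}. Let
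$\cN\subset\cD$ be a thick subcategory containing the fiber of
$\cF(X)\to\cF(X_\red)$ for all $X$. Then the total fiber of $\tF$ on any
abstract blow-up square lies in $\cN$.
\end{cor}

\begin{proof}
The composite of $\cF$ with the Verdier quotient $\cD\to\cD/\cN$ is
admissible, and the kernel of this quotient is $\cN$.
\end{proof}

Recall that a \emph{localizing invariant} is a functor $E$ from small
stable $\infty$-categories (possibly $k$-linear) to a stable
$\infty$-category which sends exact sequences to fiber sequences. It need
not commute with filtered colimits. It is evaluated on rings and schemes
through their perfect complexes.

\begin{cor}\label{cor:localizing}
Let $k$ be noetherian. A localizing invariant $E$ satisfies $cdh$ descent
on $Sch/k$ if and only if $E(R)\to E(R_\red)$ is an equivalence for every
finitely generated commutative $k$-algebra $R$.
\end{cor}

\begin{proof}
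Here $cdh$ descent means the Mayer-Vietoris property for Nisnevich squares
and abstract blow-up squares, so the condition is necessary. By the work of
Thomason \cite{TT, Th}, every localizing invariant has the Mayer-Vietoris
property for Nisnevich squares and regular blow-ups, and has a projective
line formula; see \cite[App.\,A]{LT} and \cite[Thms.\,A--C]{Kh} for this
generality. The condition on rings implies (N), by (Z). Now apply Theorem
\ref{MainThm}(a).
\end{proof}

For example, the fiber of the cyclotomic trace $K\to TC$ is nil-invariant
by the theorem of Dundas, Goodwillie and McCarthy \cite{DGM}. Its $cdh$
descent is known (see \cite{LT}). On noetherian schemes, Corollary
\ref{cor:localizing} derives it from the special case of that theorem for
nilpotent ideals in ordinary commutative rings.

\section{Counterexamples}\label{sec:ex}

We first show that $\tF$ cannot be replaced by $\cF$ in Theorem
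\ref{MainThm}(a), even if (Z) and (R) are strengthened.

\begin{thm}\label{thm:counter}
Let $k$ be a noetherian ring of positive dimension. There is a presheaf of
spectra on $Sch/k$ which satisfies {\rm(N)} and has the Mayer-Vietoris
property for Nisnevich squares and for all blow-ups along regularly
embedded subschemes, but not for closed covers.
\end{thm}

\begin{proof}
Choose a minimal prime $\eta$ of $k$ and a prime $s\supsetneq\eta$, with
residue field $\kappa$. We need a presheaf $\cH$ on $Sch/\kappa$ which
satisfies $cdh$ descent, sends projective bundle projections to
equivalences, and has $\cH(\Spec\kappa)\ne0$. If $\kappa$ has
characteristic $\ell>0$, we take \'etale cohomology with coefficients in
$\Z/\ell$. It has these properties by proper base change and the
Artin--Schreier sequence. In characteristic zero we take $cdh$ cohomology
with coefficients in $\Z$. Resolution of singularities reduces the
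assertion about projective bundles to smooth schemes. There $cdh$ and
Nisnevich cohomology with these coefficients agree \cite[13.27]{MVW}, and
vanish in positive degrees.

For $T$ in $Sch/k$, let $T^\circ$ be the closure of the fiber $T_\eta$,
with its reduced structure. It is the union of the irreducible components
of $T$ whose generic points lie over $\eta$. It is functorial in $T$ and,
as a set, commutes with pullback along flat maps, since these are open. Set
\[
W(T)=T^\circ\otimes_k\kappa,\qquad \cF(T)=\cH(W(T)).
\]
Then $\cF$ satisfies (N) and Nisnevich descent, and sends projective bundle
projections to equivalences.

Let \eqref{sq} be the blow-up square of a regularly embedded $C\subset X$.
Discarding the connected components of $X$ contained in $C$, we may assume
that $C$ has positive codimension everywhere. As $D\to C$ is a projective
bundle, $\cF(C)\simeq\cF(D)$. We claim that $Y^\circ=p^{-1}(X^\circ)$ as
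sets. Granting this, $W(Y)\to W(X)$ is, up to nilpotents, a proper map
which is an isomorphism away from $C$ and a projective bundle over $C$. By
$cdh$ descent for $\cH$ we get $\cF(X)\simeq\cF(Y)$, so that $\cF$ has the
Mayer-Vietoris property for the square.

To prove the claim, let $X'$ be an irreducible component of $X^\circ$. Its
strict transform $Y'$ lies in $Y^\circ$, and it suffices to show that $Y'$
contains $p^{-1}(z)$ for each generic point $z$ of $C\cap X'$. Let
$f_1,\dots,f_c$ be a regular sequence defining $C$ in $\cO_{X,z}$. In
$\cO_{X',z}$ it generates an ideal primary to the maximal ideal. Using
\cite[Thm.\,17.2]{Mat}, we get
\[
c\le\operatorname{depth}\cO_{X,z}\le\dim\cO_{X',z}\le c.
\]
So the $f_i$ are a system of parameters in $\cO_{X',z}$, and hence
analytically independent \cite[Thm.\,14.5]{Mat}. This means that the fiber
of $Y'$ over $z$ is the whole of $p^{-1}(z)=\bP^{c-1}$, proving the claim.

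Finally, choose $\pi\in s\setminus\eta$. The scheme
$T=\Spec\,(k/\eta)[u]/(u(u-\pi))$ has the closed cover $T_1=V(u)$,
$T_2=V(u-\pi)$. Up to nilpotents, $W(T)$, $W(T_1)$ and $W(T_2)$ are all
$\Spec\kappa$, while $W(T_1\cap T_2)$ is empty. The Mayer-Vietoris property
would make the diagonal map of $\cH(\Spec\kappa)$ an equivalence, which it
is not.
\end{proof}

Some hypothesis on $k$ is also needed in Theorem \ref{MainThm}(a).

\begin{prop}\label{prop:nonnoeth}
There is a ring $k$ and an admissible presheaf on $Sch/k$ which has a
projective line formula but lacks the Mayer-Vietoris property for closed
covers.
\end{prop}

\begin{proof}
Let $A=\Q[\pi]$, let $M$ be the direct sum of infinitely many copies of
each module $A/\pi^n$ $(n\ge1)$, and let $k=A\oplus M$ with $M^2=0$. For
$T$ in $Sch/k$, let $T^\flat\subset T\otimes_kA$ be defined by the ideal of
$\pi$-power torsion. Set $\cF(T)=KH(T^\flat)$, where $KH$ is homotopy
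$K$-theory. This presheaf satisfies (Z) and (N) and has a projective line
formula, because $KH$ does.

To verify (R), it suffices to show that $\flat$ carries the blow-up square
of a regular sequence $(f,g)$ on $T$ to a regular blow-up square. We may
assume that $T$ is affine. Write $R=\cO(T)\otimes_kA$ and
$R^\flat=\cO(T^\flat)$. The data $T,f,g$ are defined over
$k_0=A\oplus M_0$ for a finite subsum $M_0$ of $M$, and each $A/\pi^n$ is a
direct summand of the $k_0$-module $k$. So $R/\pi^n$ is a direct summand of
$\cO(T)$, compatibly with $f$ and $g$. It follows that $(f,g)$ is regular
on every $R/\pi^n$, and hence on the kernel $\pi^nR/\pi^{n+1}R$ of
$R/\pi^{n+1}\to R/\pi^n$. For large $n$ this kernel is isomorphic to
$R^\flat/\pi$. Regular sequences in noetherian local rings can be permuted,
so $(f,g,\pi)$ is regular on $T^\flat$ at each point of $V(f,g,\pi)$. The
sequence $(f,g)$ is also regular on $R^\flat[1/\pi]=\cO(T)[1/\pi]$. Thus
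$V(f,g)\subset T^\flat$ is regularly embedded and has no $\pi$-torsion. The
blow-up and its exceptional divisor have no $\pi$-torsion either, so these
are the corners of the square obtained by applying $\flat$.

Now let $T=\Spec k[u]/(u(u-\pi))$, covered by $T_1=V(u)$ and
$T_2=V(u-\pi)$. Then $T^\flat$ is the union of the two crossing lines
$T_1^\flat$ and $T_2^\flat$, but $(T_1\cap T_2)^\flat$ is empty. On
$\pi_0$, the map $\cF(T)\to\cF(T_1)\oplus\cF(T_2)$ is the diagonal
$\Z\to\Z^2$, so it is not an equivalence.
\end{proof}

\begin{rem}
The presheaf in Theorem \ref{thm:counter} has the Mayer-Vietoris property
for abstract blow-up squares of flat $k$-schemes, and in particular for
toric ones. We do not know whether an admissible presheaf without a
projective line formula can fail this property for a toric square, or for
any abstract blow-up square when $k$ is a field. By Theorem
\ref{MainThm}(b), such a presheaf would have to fail it for a closed cover.
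\end{rem}

\end{document}
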